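\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\val}{\operatorname{val}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\remk}{\medskip\noindent\textit{Remark:~}}
\allowdisplaybreaks

\title[Filtrations in Theta Cycles]{Filtrations in Theta Cycles Modulo Prime Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the whole theta cycle modulo $p^2$ of a modular form of weight
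$4\le k<p$ and level prime to $p$. About half of it was known, in level one.
For $p\ge7$ we also determine the whole cycle modulo $p^m$ for every $m\ge5$,
and the cycles modulo $p^3$ and $p^4$ outside explicit sets of at most $6p+12$
and $8$ indices. It follows that for $m\ge5$ the least weight of a nontrivial
twist modulo $p^m$ has order of magnitude $p^{\lceil m/2\rceil}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p\ge5$ be a prime and let $N$ be prime to $p$. Let
$M_k\subset\bZ_p[[q]]$ be the $\bZ_p$-span of the modular forms of weight $k$ on
$\Gamma_1(N)$ with integral coefficients, and let $\theta=q\,d/dq$. The
\emph{weight filtration} and the \emph{factor filtration} of a series $g$ are
\begin{align*}
\omega_{p^m}(g)&=\min\{\kappa: g\equiv h \bmod p^m\text{ for some }h\in M_\kappa\},\\
\tom_{p^m}(g)&=\min\{\kappa: g\equiv E_{p-1}^nh \bmod p^m\text{ for some }h\in M_\kappa,\ n\ge0\}.
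\end{align*}
For $f\in M_k$ the sequence $\omega_{p^m}(\theta^if)$, $i\ge m$, has period
\[
\Pi=p^{m-1}(p-1).
\]
It is called the \emph{theta cycle} of $f$ modulo $p^m$, and our aim is to compute it.
If $\theta f\not\equiv0\bmod p$, then by Lemma \ref{lem-convert}
\begin{equation}\label{eq-round}
\omega_{p^m}(\theta^if)=\min\{\kappa\ge\tom_{p^m}(\theta^if):\ \kappa\equiv k+2i \bmod \Pi\},
\end{equation}
so the factor filtrations determine the cycle.

The case $m=1$ is due to Tate and Jochnowitz \cite{Joc}, and it is a basic tool in
the work of Edixhoven \cite{Edi} on Serre weights. For $m\ge2$ the problem has
remained open. Chen and Kiming \cite{CK} treated $i=1$. Kim and Lee \cite{KL}
studied indices $i\equiv0,1-k\bmod p$. The strongest results are those of Ahlgren,
Raum and Richter \cite{ARR}, who introduced the factor filtration. For $m=2$, $N=1$
and $k<p$ they find the exact value for $i\le p$, and on a set of indices which
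fills half of the cycle as $p\to\infty$ with $k$ fixed. They obtain upper bounds for
most other indices. They also discovered exceptional indices, given by a quadratic
congruence, at which the filtration can drop.

We say that $f\in M_k$ has \emph{small weight} if $4\le k\le p-1$ and $f$ is not
constant modulo $p$.\footnote{For $N=1$ this includes every form of weight less than
$p$ which is not constant modulo $p$. For $N>1$ we do not treat the cycles in weights
$k\le3$, where forms of weight one interfere.} Write
$(\sum c_nq^n)|U=\sum c_{pn}q^n$ and $(\sum c_nq^n)|V=\sum c_nq^{pn}$. We call $f$
\emph{non-ordinary} if $f|U$ is constant modulo $p$, and \emph{ordinary} otherwise.
Put
\[
k'=\begin{cases}2p+2-k&\text{if $f$ is ordinary},\\ p+3-k&\text{if $f$ is non-ordinary}.\end{cases}
\]
The numbers $\omega_p(\theta^nf)$ are explicit, see Lemma \ref{lem-modp}. Given
$i\ge2$, write
\[
i=r+(p-1)s,\qquad
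\begin{cases}2\le r\le p&\text{if $f$ is ordinary},\\ 1\le r\le p-1&\text{if $f$ is non-ordinary}.\end{cases}
\]
Let $\eps=0$ if $r\le p-k+1$ and $\eps=1$ otherwise, and let
\[
D(i)=r(r+k-1)-s(2r+k-1+\eps).
\]
Section \ref{sec-two} gives the complete cycle modulo $p^2$.

\begin{theo}\label{thm-two}
Let $f$ have small weight $k$ and let $i\ge2$. If $p(p-1)\nmid i$, then
\[
\tom_{p^2}(\theta^if)=
\begin{cases}
p(p+1)+\omega_p(\theta^{i-1}f)&\text{if } p\nmid D(i),\\
(r+k-2)(p+1)+k'&\text{if } p\mid D(i)\text{ and } r\le p-k,\\
k+r(p+1)&\text{if } p\mid D(i)\text{ and } r>p-k.
\end{cases}
\]
If $p(p-1)\mid i$, then $\omega_{p^2}(\theta^if)$ equals $k$ when $f|UV$ is congruent
modulo $p^2$ to an element of $M_k$, and equals $k+p(p-1)$ otherwise.
\end{theo}

For higher powers of $p$, the cycle is governed by the valuation of $i(i+k-1)$. Put
\[
v=\min\{\val_p(i(i+k-1)),\,m-1\},\qquad \mu=m-1-v,
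\]
and $B_n=k+np(p+2)$. In section \ref{sec-high} we first prove a result which is
valid in every weight.

\begin{theo}\label{thm-any}
Let $f\in M_k$ with $\theta f\not\equiv0\bmod p$, and let $m\ge3$, $i\ge1$. Then
\[
\tom_{p^m}(\theta^if)\le\max\{B_m,\ p^\mu(p+1)+B_\mu\}.
\]
If $p^{\mu-1}(p^2-1)>B_m$ and $\omega_p(\theta^{i-1}f)\ne p$, then
\[
\tom_{p^m}(\theta^if)=p^\mu(p+1)+\omega_p(\theta^{i-1}f).
\]
\end{theo}

The condition $\omega_p(\theta^{i-1}f)\neq p$ always holds if $k$ is even or $f$ has
small weight. In small weight we deduce the following.

\begin{theo}\label{thm-high}
Let $p\ge7$, let $f$ have small weight $k$, and let $m\ge3$, $i\ge1$. Let $\rho$ be
the least positive residue of $k+2i$ modulo $\Pi$.
\begin{itemize}
\item[(1)] If $2v<m$ and $v\le m-3$, then
\[
\tom_{p^m}(\theta^if)=p^{m-1-v}(p+1)+\omega_p(\theta^{i-1}f).
\]
\item[(2)] For all other $i$ we have $\omega_{p^m}(\theta^if)\in\{\rho,\rho+\Pi\}$.
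If $\rho=k$, the value is $\rho$ exactly when $\Pi\mid i$ and $f|UV$ is congruent
modulo $p^m$ to an element of $M_k$. If $\rho\ne k$, the value is $\rho$ provided that
$m\ge5$ or $\rho\ge B_m$.
\end{itemize}
\end{theo}

Thus the cycle is completely determined for $m=2$ and for all $m\ge5$. For $m=3$ there
remain at most $6p+12$ of the $p^2(p-1)$ indices, and for $m=4$ at most $8$ of the
$p^3(p-1)$ indices. At those indices we do not decide between $\rho$ and $\rho+\Pi$.

The proofs rest on the observation that, after division by a suitable power of
$E_{p-1}$, the series $\theta^if$ can be interpolated in $i$ along each class modulo
$p-1$. This reduces the essential estimates to $i<mp$, and Theorem \ref{thm-two} to
two values of $i$ in each class.

In section \ref{sec-app} we give examples and find the least weight of a nontrivial
twist. Section \ref{sec-E2} proves the expansion of $E_2$ which is used throughout.

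\section{Modular Forms Modulo Prime Powers}

We have $M_\kappa\cap p\bZ_p[[q]]=pM_\kappa$. We use two standard facts.
\begin{itemize}
\item[(F1)] If $g\in M_\kappa$ and $g'\in M_{\kappa'}$ are congruent modulo $p^m$ and
nonzero modulo $p$, then $\kappa\equiv\kappa'\bmod\Pi$
(\cite[Th\'eor\`eme 1]{Ser}, \cite[Corollary 4.4.2]{Kat73}).
\item[(F2)] If $g\in M_\kappa$ is nonzero modulo $p$ and $\omega_p(g)\ne p$, then
$\omega_p(E_{p+1}^jg)=j(p+1)+\omega_p(g)$. This holds because $E_{p-1}$ and $E_{p+1}$
have no common zero modulo $p$ (\cite{Kat77}, see also \cite[\S2]{CK}).
\end{itemize}
Let $X=E_2/12$, so that $X\equiv E_{p+1}/12\bmod p$. The Serre derivative
$\partial g=\theta g-\kappa Xg$ maps $M_\kappa$ to $M_{\kappa+2}$. Hence (F2) gives
\begin{equation}\label{eq-rise}
\omega_p(\theta g)=\omega_p(g)+p+1\qquad\text{if } p\nmid\omega_p(g).
\end{equation}

\begin{definition}
Let $A=E_{p-1}$ and let $a\in1+p\bZ_p[[q]]$ be its $(p-1)$-st root. Put
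\[
F_\kappa=a^{-\kappa}M_\kappa,\qquad x=a^{-2}X.
\]
A series $G$ has \emph{class} $e\in\bZ/(p-1)$ if for every $m$ it is congruent modulo
$p^m$ to an element of some $F_\kappa$ with $\kappa\equiv e$. We write $w_m(G)$ for the
least such $\kappa$, and $w_m(G)=-\infty$ if $G\equiv0\bmod p^m$.
\end{definition}

Note that $F_\kappa\subset F_{\kappa+p-1}$, that
$F_\kappa F_{\kappa'}\subset F_{\kappa+\kappa'}$, and that $a^\Pi\equiv1\bmod p^m$.
Every sum below is taken within one class. The following rules are immediate, and we
use them without comment.
\begin{itemize}
\item[(1)] $w_m(GH)\le w_m(G)+w_m(H)$.
\item[(2)] $w_m(G+H)\le\max\{w_m(G),w_m(H)\}$, with equality if the two values differ.
\item[(3)] $w_m(p^eG)=w_{m-e}(G)\le w_m(G)$ for $e<m$, and $w_1=\omega_p$.
\item[(4)] $w_1(x^jG)=j(p+1)+w_1(G)$ if $w_1(G)\ne p$.
\end{itemize}

The proof of the next proposition is postponed to section \ref{sec-E2}.

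\begin{prop}\label{prop-E2}
There are $x_b\in F_{p^b(p+1)}$ such that
\[
x=\sum_{b\ge0}p^bx_b,\qquad x_b-x_0^{p^b}\in F_{p^b(p+1)-(p-1)},\qquad
\zeta:=x_1-x_0^p\in F_{2p}.
\]
\end{prop}

\begin{definition}
Let $f\in M_k$. Define $h_n\in M_{k+2n}$ by $h_0=f$, $h_1=\partial f$ and
\[
h_{n+1}=\partial h_n-\frac{n(n+k-1)}{144}E_4h_{n-1}.
\]
Write $(y)_j=y(y-1)\cdots(y-j+1)$, and put
\[
c(n,j)=\binom nj(n+k-1)_j,\qquad \eta_n=a^{-k-2n}h_n,\qquad t_n=a^{-k-2n}\theta^nf,
\]
\[
T_n(Y)=\sum_{j=0}^nc(n,j)\,Y^j\eta_{n-j}.
\]
\end{definition}

The identity $\theta^nf=\sum_jc(n,j)X^jh_{n-j}$ of \cite[\S5.2]{Zag} says that
\begin{equation}\label{eq-exp}
t_n=T_n(x).
\end{equation}
Since $\binom{j+d}{j}c(n,j+d)=c(n,j)c(n-j,d)$, we also have
\begin{equation}\label{eq-taylor}
T_n(Y+Z)=\sum_{j=0}^nc(n,j)\,Z^j\,T_{n-j}(Y).
\end{equation}
The integer $c(n,j)$ is divisible by $j!$, and for $1\le j\le n$
\begin{equation}\label{eq-ratio}
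c(n,j)=\frac{n(n+k-1)}{j}\,c(n-1,j-1)=\frac{(n-j+1)(n+k-j)}{j}\,c(n,j-1).
\end{equation}

\begin{lemma}[cf. {\cite[\S1]{ARR}}]\label{lem-convert}
If $\theta f\not\equiv0\bmod p$, then $\tom_{p^m}(\theta^if)=w_m(t_i)$ and
\eqref{eq-round} holds.
\end{lemma}

\begin{proof}
No $\theta^if$ vanishes modulo $p$. By \eqref{eq-exp} and Proposition \ref{prop-E2},
$t_i$ has class $k+2i$. Suppose that $t_i\equiv a^{-\kappa}h\bmod p^m$ with
$h\in M_\kappa$ and $\kappa$ in this class. Then $\theta^if\equiv A^nh$ for every
$n\ge0$ with $\kappa+n(p-1)\equiv k+2i\bmod\Pi$. Conversely, if $\theta^if\equiv A^nh$
with $h\in M_\kappa$, then (F1) forces this congruence of weights, and so
$t_i\equiv a^{-\kappa}h$. Both claims follow.
\end{proof}

We write $W(n)=\omega_p(\theta^nf)$, which has period $p-1$ for $n\ge1$. We include the
proof of the following known result, since $f$ need not be a cusp form or an eigenform.

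\begin{lemma}[cf. \cite{Joc}]\label{lem-modp}
Let $f$ have small weight. Then
\[
W(n)=\begin{cases}k+n(p+1)&\text{if }0\le n\le p-k,\\
k'+(n-p+k-1)(p+1)&\text{if }p-k+1\le n\le p-2.\end{cases}
\]
Moreover $W(p-1)=k'+(k-2)(p+1)=kp$ if $f$ is ordinary, and $W(p-1)=k$ otherwise. In
particular $W(n)\neq p$ for all $n$.
\end{lemma}

\begin{proof}
We have $W(0)=k$, and \eqref{eq-rise} gives the first line. For $n=p-k+1$ all $c(n,j)$
with $j\ge1$ are divisible by $p$, so $g=\theta^nf$ is congruent to
$h_n\in M_{2p+2-k}$. As $g$ is not constant, $\omega_p(g)$ is $2p+2-k$ or $p+3-k$.
Recall that $f|UV\equiv f-\theta^{p-1}f\bmod p$.

In the first case \eqref{eq-rise} applies up to $W(p-1)=kp$, so $f$ is ordinary. In the
second case \eqref{eq-rise} applies up to $W(p-2)$. Here $g$ is congruent to a form of
small weight $p+3-k$, and the first paragraph applied to this form gives
$W(p-1)\le k+p-1$. Thus $f|UV$ has filtration less than $2p$ and class $k\neq1$. It is
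killed by $\theta$ modulo $p$, so it is constant by \eqref{eq-rise}. Hence $f$ is
non-ordinary and $W(p-1)=k$.
\end{proof}

\section{Interpolation in the Exponent}

In this section $f=\sum c_\nu q^\nu\in M_k$ is arbitrary. Interpolation of the same
kind, in the weight, is used for Eisenstein series in \cite{AHRR} and \cite{ACW}.

\begin{definition}
A sequence $(u_s)_{s\ge0}$ in $\bZ_p[[q]]$ is \emph{regular} if for every $b\geq0$ its
$b$-th difference sequence is divisible by $p^b$.
\end{definition}

Convergent sums of regular sequences are regular, and so are products, by the Leibniz
rule for differences. The sequence $\gamma^s$ is regular if $\gamma\equiv1\bmod p$. The
sequence $p^dP(s)$ is regular if $P$ is an integer-valued polynomial of degree at most
$d$. By Newton's formula, every term of a regular sequence is congruent modulo $p^m$ to
a $\bZ$-linear combination of $u_0,\dots,u_{m-1}$. In particular
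$u_s\equiv(1-s)u_0+su_1\bmod p^2$. Put
\[
t_n^*=a^{-k-2n}\sum_{p\nmid\nu}\nu^nc_\nu q^\nu .
\]
Then $s\mapsto t^*_{n+(p-1)s}$ is regular, since $A^{-2}\equiv\nu^{p-1}\equiv1\bmod p$.
We have $t_n\equiv t_n^*\bmod p^n$, and $t_1\equiv t_1^*\bmod p^2$ if $f|U$ is constant
modulo $p$. This proves the following.

\begin{prop}\label{prop-linear}
Let $r\ge2$, or let $r=1$ and $f|U$ be constant modulo $p$. Then for all $s\ge0$
\[
t_{r+(p-1)s}\equiv(1-s)\,t_r+s\,t_{r+p-1}\mod p^2.
\]
\end{prop}

For higher powers of $p$ we split off the tail of $x$. Put
\[
z=\sum_{b\ge2}p^bx_b,\qquad y_n=T_n(x_0+px_1).
\]

\begin{prop}\label{prop-bound}
For all $n\ge0$ and $m\ge1$ we have $w_m(y_n)\le B_m$.
\end{prop}

\begin{proof}
Assume first that $n<mp$. The series $y_n$ is a sum of integral multiples of the terms
\[
c(n,j)\,p^dx_0^{j-d}x_1^d\,\eta_{n-j}\in F_{k+2n+j(p-1)+d(p^2-1)}.
\]
Since $j!$ divides $c(n,j)$, such a term vanishes modulo $p^m$ unless $d<m$ and
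$j<p(m-d)$. In that case the index is at most
\[
k+2mp+(p-1)(mp+d)\le k+2mp+m(p^2-1)\le B_m.
\]

Now let $n\ge m$. By \eqref{eq-taylor} we have $y_n=\sum_jc(n,j)(-z)^jt_{n-j}$. As
$p^2\mid z$, it follows that
\[
y_n\equiv\sum_{2j<m}c(n,j)(-z)^jt^*_{n-j}\mod p^m.
\]
The coefficient $c(n,j)$ is an integer-valued polynomial in $n$ of degree $2j$, and
$p^{2j}\mid z^j$. Therefore the right hand side is regular along each progression
$n=n_0+(p-1)s$ with $m\le n_0\le m+p-2$. So $y_n$ is congruent modulo $p^m$ to a
$\bZ$-linear combination of the $y_{n_0+(p-1)s}$ with $s<m$. These indices are at most
$mp-1$, and the first case applies.
\end{proof}

\section{The Theta Cycle Modulo $p^2$}\label{sec-two}

In this section $f$ has small weight and $r,s,\eps$ are as in the introduction. As in
\cite{ARR}, we look for the terms of largest filtration in \eqref{eq-exp}. Thanks to
Proposition \ref{prop-linear} this has to be done only for $s=0,1$, and there we can
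also find the second largest term. Put $l=r+k-1$ and
\[
L=\begin{cases}(l-1)(p+1)+k'&\text{if }\eps=0,\\ k+r(p+1)&\text{if }\eps=1.\end{cases}
\]
We write $o(L)$ for any series $G$ of class $k+2r$ with $w_2(G)<L$.
Theorem \ref{thm-two} will follow from the next proposition.

\begin{prop}\label{prop-two}
There is a series $\Lambda\equiv0\bmod p$, depending only on $f$ and $r$, such that
$w_2(\Lambda)=L$ and
\[
t_i=p\,D(i)\,x^pt_{r-1}+(s+\eps)\Lambda+o(L).
\]
\end{prop}

\begin{proof}
Both $D(i)$ and $s+\eps$ are linear in $s$. By Proposition \ref{prop-linear} it is
enough to treat $i=r$ and $i=r+p-1$, where $D(i)$ equals $rl$ and $(r-1)(l-1)-(1+\eps)$
respectively.

\emph{Step 1: reduction to $T_i(x_0)$.} By \eqref{eq-taylor} and Proposition
\ref{prop-E2}, for these two values of $i$ we have
\begin{equation}\label{eq-step1}
t_i\equiv T_i(x_0)+p\,i(i+k-1)(x^p+\zeta)\,t_{r-1}\mod p^2.
\end{equation}
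Here we replaced $t_{i-1}$ by $t_{r-1}$. The two are congruent modulo $p$ unless $r=1$
and $i=p$, in which case the term vanishes anyway.

The term $p\zeta t_{r-1}$ is $o(L)$. Indeed, its filtration is at most $2p+W(r-1)$. If
$\eps=0$, then $k'\ge p+3-k$ gives
\begin{equation}\label{eq-gap}
2p+W(r-1)=k+r(p+1)+p-1\le L-(k-2)(p-1).
\end{equation}
If $\eps=1$, Lemma \ref{lem-modp} gives $W(r-1)\le k+(r-1)(p+1)-2(p-1)$, so that
$2p+W(r-1)\le L-(p-1)$. It therefore remains to find $\Lambda$ with
\begin{align}
T_r(x_0)&=\eps\Lambda+o(L),\label{eq-goal0}\\
T_{r+p-1}(x_0)&=-(1+\eps)\,p\,x^pt_{r-1}+(1+\eps)\Lambda+o(L).\label{eq-goal1}
\end{align}
We shall use repeatedly that
\begin{equation}\label{eq-term}
x_0^j\eta_{n-j}\in F_{k+2n+j(p-1)}.
\end{equation}

\emph{Step 2: proof of \eqref{eq-goal0}.} If $\eps=0$, then
$T_r(x_0)\in F_{k+r(p+1)}$, which is $o(L)$ by \eqref{eq-gap}. If $\eps=1$, the terms
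with $j<r$ are $o(L)$ by \eqref{eq-term}. Also $p<l<2p$, so Wilson's theorem gives
\[
c(r,r)=\frac{l!}{(k-1)!}\equiv p\gamma\mod p^2,\qquad \gamma=-\frac{(l-p)!}{(k-1)!}\in\bZ_p^\times.
\]
In this case we define $\Lambda=p\gamma x^rt_0$. It satisfies $w_2(\Lambda)=L$ and
\eqref{eq-goal0}.

\emph{Step 3: the terms of $T_{r+p-1}(x_0)$.} From now on let $n=p+(r-1)$, and put
$S_j=c(n,j)x_0^j\eta_{n-j}$.

Let $j=p+j'$ with $0\le j'\le r-1$. Lucas's theorem gives
$\binom nj\equiv\binom{r-1}{j'}\bmod p$. We have $(n+k-1)_j=(n+k-1)_p\,(r+k-2)_{j'}$.
The multiple of $p$ among the factors of $(n+k-1)_p$ is $(1+\eps)p$. Hence
$c(n,j)\equiv-(1+\eps)p\,c(r-1,j')\bmod p^2$, and
\[
\sum_{j\ge p}S_j\equiv-(1+\eps)\,p\,x_0^p\,T_{r-1}(x_0)\equiv-(1+\eps)\,p\,x^pt_{r-1}\mod p^2.
\]

Let $j<p$. Then $\binom nj$ has valuation $1$ if $j\ge r$, and is a unit otherwise.
Likewise $(n+k-1)_j$ has valuation $1$ if $j\ge l-\eps p$, and is a unit otherwise. Let
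$J$ be the larger of these two thresholds, so $J=l$ if $\eps=0$ and $J=r$ if $\eps=1$.
The thresholds differ by $k-1$ or $p+1-k$, hence by at least $2$. Therefore
$S_j\equiv0\bmod p^2$ for $J\le j<p$, while $c(n,J-1)$ and $c(n,J-2)$ have valuation
exactly $1$. For $j\le J-3$ we have $S_j=o(L)$ by \eqref{eq-term}, because
\[
k+2n+(J-3)(p-1)=k+2r+(J-1)(p-1)\le L-(p-1).
\]
It remains to compute $S_{J-1}+S_{J-2}$.

\emph{Step 4: the case $\eps=0$.} We define $\Lambda=S_{l-1}+S_{l-2}$ and must show
that $w_2(\Lambda)=L$. Put $g=t_{p+1-k}$, so that $w_1(g)=k'$. By \eqref{eq-ratio},
\[
\Lambda\equiv c(n,l-1)\Big(x^{l-1}\eta_{p+1-k}+\frac{l-1}{2-k}\,x^{l-2}\eta_{p+2-k}\Big)\mod p^2.
\]
Reducing \eqref{eq-exp} modulo $p$ gives $\eta_{p+1-k}\equiv g$ and
$\eta_{p+2-k}\equiv\theta g-(2-k)xg$. In particular the first term in the bracket has
$w_1=L$.

If $f$ is ordinary, the second term has
$w_1\le(l-2)(p+1)+2p+4-k=L-(p-1)$, and we are done.

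If $f$ is non-ordinary, then $k'\equiv3-k\bmod p$, so $\theta g-(3-k)xg$ has filtration
at most $k'+2$ modulo $p$. The same then holds for $\eta_{p+2-k}-xg$. Consequently
\[
\Lambda=c(n,l-1)\Big(1+\frac{l-1}{2-k}\Big)x^{l-1}g+o(L)
=c(n,l-1)\,\frac{r}{2-k}\,x^{l-1}g+o(L).
\]
Since $p\nmid r$, we again get $w_2(\Lambda)=L$.

\emph{Step 5: the case $\eps=1$.} By \eqref{eq-ratio},
\[
S_{r-1}+S_{r-2}\equiv c(n,r-1)\Big(x^{r-1}\eta_p+\frac{r-1}{k}\,x^{r-2}\eta_{p+1}\Big)\mod p^2.
\]
Modulo $p$, formula \eqref{eq-exp} gives $\eta_p\equiv t_p\equiv t_1$ and
$\eta_{p+1}\equiv t_{p+1}-kx\eta_p\equiv t_2-kxt_1$. Up to terms of lower filtration,
$t_1$ is $kxt_0$ and $t_2$ is $k(k+1)x^2t_0$, so $\eta_{p+1}$ is $kx^2t_0$. Hence the
bracket is congruent modulo $p$ to $(k+r-1)x^rt_0=l\,x^rt_0$, up to terms of filtration
less than $L$. Finally
\[
c(n,r-1)=\binom{p+r-1}{r-1}\frac{(p+l-1)!}{(p+k-1)!}
\equiv-2p\,\frac{(l-p-1)!}{(k-1)!}\equiv\frac{2p\gamma}{l}\mod p^2.
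\]
Thus $S_{r-1}+S_{r-2}=2\Lambda+o(L)$, which proves \eqref{eq-goal1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
We have $W(r-1)=W(i-1)$. For $r=1$ this holds because $f$ is then non-ordinary. So
\[
w_2(p\,x^pt_{r-1})=p(p+1)+W(i-1).
\]
This number exceeds $L$. If $\eps=0$, the difference is $(p-k+1)(p+1)+k-k'>0$. If
$\eps=1$ and $r<p$, then $L<p(p+1)$. If $r=p$, then $W(r-1)=kp>k$.

By Proposition \ref{prop-two}, $w_2(t_i)=p(p+1)+W(i-1)$ if $p\nmid D(i)$, and
$w_2(t_i)=L$ if $p\mid D(i)$ and $p\nmid s+\eps$. Assume from now on that $p\mid D(i)$.

If $r\le p-k$, then $p\nmid rl$. This forces $p\nmid s$, and $w_2(t_i)=L$ as claimed.

If $r=p-k+1$, then $D(i)\equiv-rs$, so $p\mid s$ and $t_i\equiv t_r\bmod p^2$. By
\eqref{eq-step1} we have $t_r\equiv T_r(x_0)$. Its coefficient $c(r,r)=p!/(k-1)!$ has
valuation $1$, so \eqref{eq-term} gives $w_2(t_i)=k+r(p+1)$.

If $r>p-k+1$, then $w_2(t_i)=L=k+r(p+1)$ unless $s\equiv-1\bmod p$. For such $s$ we have
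$D(i)\equiv(r+1)(l+1)$, and $p+2\le l+1\le p+k$. So $r=p-1$, and $p(p-1)\mid i$.

Finally let $p(p-1)\mid i$. Then $r=p-1$, $\eps=1$, and $p$ divides both $s+1$ and
$D(i)$. Proposition \ref{prop-two} gives $w_2(t_i)\le L-(p-1)=k+p(p-1)$. By
\eqref{eq-round} the weight filtration is $k$ or $k+p(p-1)$. Since
$\theta^if\equiv f-f|UV\bmod p^2$, the last assertion follows.
\end{proof}

\remk We have $D(i)\equiv i(i+k-1)-s(s+\eps)\bmod p$. For $\eps=0$ this is the quadratic
found in \cite{ARR}. It is linear in $s$ for fixed $r$, and not identically zero. So in
one period each class modulo $p-1$ contains at most one index with $p\mid D(i)$.

\remk If $k<p-1$, then $f|UV$ is congruent modulo $p^m$ to an element of $M_k$ only when
$f|U\equiv0\bmod p^m$. Otherwise, dividing by a power of $p$, we would get a form of
filtration $k$ which is killed by $\theta$ modulo $p$, against \eqref{eq-rise}.

\section{The Theta Cycle Modulo Higher Powers}\label{sec-high}

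\begin{proof}[Proof of Theorem \ref{thm-any}]
By \eqref{eq-taylor} we have $t_i=\sum_jc(i,j)z^jy_{i-j}$. The term with $j=0$ has
$w_m\le B_m$ by Proposition \ref{prop-bound}. The other terms are sums of monomials
\[
c(i,j)\,p^{b_1+\dots+b_j}\,x_{b_1}\cdots x_{b_j}\,y_{i-j},\qquad b_1,\dots,b_j\ge2.
\]
Put $\sigma=b_1+\dots+b_j-\val_p(j)$, so $\sigma\ge2$. By \eqref{eq-ratio}, the scalar in
front is divisible by $p^{v+\sigma}$. The monomial therefore vanishes modulo $p^m$ if
$\sigma>\mu$. If $\sigma\le\mu$, then Proposition \ref{prop-bound}, applied modulo
$p^{\mu+1-\sigma}$, shows that the monomial has
\begin{equation}\label{eq-mono}
w_m\le(p+1)(p^{b_1}+\dots+p^{b_j})+B_{\mu+1-\sigma}.
\end{equation}
For $j=1$ the sum of powers of $p$ is $p^\sigma$. For $j\ge2$ we use that
$p^b+p^{b'}\le p^{b+b'-1}$ when $b,b'\ge2$, and that $\val_p(j)\le j-2$. This gives
\[
p^{b_1}+\dots+p^{b_j}\le p^{b_1+\dots+b_j-(j-1)}\le p^{\sigma-1}.
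\]
The upper bound follows.

Now assume that $p^{\mu-1}(p^2-1)>B_m$. Then $\mu\ge2$, so $v=\val_p(i(i+k-1))$. The
monomial with $j=1$ and $b_1=\mu$ is a unit times $p^{m-1}x_\mu y_{i-1}$. We have
$y_{i-1}\equiv t_{i-1}\bmod p$, and $x_\mu$ is congruent to $x^{p^\mu}$ up to terms of
lower filtration. As $W(i-1)\ne p$, this monomial has
\[
w_m=p^\mu(p+1)+W(i-1).
\]
By \eqref{eq-mono}, all the other terms have $w_m\le p^{\mu-1}(p+1)+B_m<p^\mu(p+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-high}]
In case (1) we have $\mu\ge2$ and $m\le2\mu+1$. For $p\ge7$ and $k<p$,
\[
p^{\mu-1}(p^2-1)>k+(2\mu+1)p(p+2)\ge B_m.
\]
Indeed, for $\mu=2$ this follows from $p^2>5p+12$, and the left hand side grows faster
in $\mu$. So Theorem \ref{thm-any} gives (1).

In case (2) we have $v\geq1$. As $p\nmid k-1$, one of $i$ and $i+k-1$ is divisible by
$p^v$. Hence $\rho$ is congruent to $k$ or $2-k$ modulo $2p^v$, and
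\begin{equation}\label{eq-rho}
\rho=k\qquad\text{or}\qquad\rho\ge2p^v+2-k.
\end{equation}
If $m\ge5$, then $m\le2v$, so $v\ge3$ and $\mu\le v-1$. Theorem \ref{thm-any} gives
\[
\tom_{p^m}(\theta^if)\le k+\max\{2vp(p+2),\ p^{v-1}(p+1)+(v-1)p(p+2)\}\le2p^v-k.
\]
Again it is enough to check the last inequality for $v=3$. If $m=3$ or $m=4$, then
$\mu\le1$, and Theorem \ref{thm-any} gives $\tom_{p^m}(\theta^if)\le B_m$. In all cases
the bound is at most $\Pi$. By \eqref{eq-round} the weight filtration is $\rho$ or
$\rho+\Pi$, and it is $\rho$ whenever $\rho$ is at least the bound. Together with
\eqref{eq-rho}, this proves the assertions for $\rho\ne k$.

Let $\rho=k$, which means that $\Pi\mid2i$. If $\Pi\mid i$, then
$\theta^if\equiv f-f|UV\bmod p^m$, and the claim is clear. Otherwise $i$ is an odd
multiple of $p(p-1)/2$. All three values in Theorem \ref{thm-two} exceed $k$, so
$\tom_{p^m}(\theta^if)\ge\tom_{p^2}(\theta^if)>k$. The weight filtration is then $k+\Pi$.
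\end{proof}

\remk The indices which are left undecided have $m\in\{3,4\}$ and $k<\rho<B_m$. For $m=3$
they satisfy $\rho=k+2pn$ with $1\le n\le(3p+5)/2$, or $\rho=2-k+2pn$ with
$1\le n\le(3p+7)/2$. For $m=4$ they satisfy $\rho=k+2p^2n$ or $\rho=2-k+2p^2n$ with
$n\in\{1,2\}$. Each $\rho$ comes from two classes $i$ modulo $\Pi$. This gives the counts
$6p+12$ and $8$ of the introduction.

\section{Application to Weights of Twists}\label{sec-app}

\begin{example}
Let $p=13$ and $f=\Delta$, which is ordinary. Theorem \ref{thm-two} and \eqref{eq-round}
give the following values.
\[
\begin{array}{c|ccc|c|c|c}
i&r&s&\eps&D(i)\bmod 13&\tom_{13^2}(\theta^i\Delta)&\omega_{13^2}(\theta^i\Delta)\\ \hline
133&13&10&1&10&338&434\\
134&2&11&0&4&208&280\\
135&3&11&1&0&54&126
\end{array}
\]
The last column agrees with the numerical values reported in \cite{ARR} as an example of
two successive falls. The second fall is caused by a zero of $D$ with $\eps=1$.
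\end{example}

\begin{example}
Let $p=7$, $f=E_4/240$ and $i=15$. Then $r=3$, $s=2$, $k'=12$ and $D(15)=0$. So
$\tom_{49}(\theta^{15}f)=52$, while the other indices in this class have factor
filtration $76$. Comparing coefficients in weight $52$, we find
\[
E_6^3\sum_{n\ge1}n^{15}\sigma_3(n)q^n\equiv
E_4\Delta\,(E_4^9+13E_4^6\Delta+2E_4^3\Delta^2+4\Delta^3)\mod49.
\]
\end{example}

On eigenforms, $\theta$ twists the Galois representation by the cyclotomic character
(cf. \cite{CK}). By Lemma \ref{lem-modp}, all the twists $\theta^if$ of a form of small
weight occur modulo $p$ in weight less than $p^2$. Modulo $p^m$ we have the following
result.

\begin{cor}
Let $p\ge7$ and $m\ge5$, put $e=\lceil m/2\rceil$, and let $f$ have small weight $k$. Then
\[
p^e<\min_{i\ge1,\ \Pi\nmid i}\omega_{p^m}(\theta^if)\le2p^e+2-k.
\]
If $m$ is even, the minimum equals $2p^e+2-k$.
\end{cor}

\begin{proof}
In case (1) of Theorem \ref{thm-high} the filtration is at least
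$p^{\lfloor m/2\rfloor}(p+1)$. This is larger than $p^e$, and larger than $2p^e$ if $m$ is
even. In case (2) we have $v\ge e$, and the filtration is at least $2p^e+2-k$ by
\eqref{eq-rho}. This value is attained at $i=p^e+1-k$.
\end{proof}

\section{The Eisenstein Series of Weight Two}\label{sec-E2}

We now prove Proposition \ref{prop-E2}, for which we may take $N=1$. Modulo $p^2$ it is
essentially \cite[Theorem 1.2]{AHRR}. Chen and Kiming \cite[Proposition 1]{CK} found the
term $E_{p+1}^{p^{m-1}}$ of $E_2$ modulo $p^m$, with larger weights for the other terms.
Like them, we use the trace argument of Serre.

\begin{definition}
Let $\cA_e$ be the set of series $\sum_{b\ge0}p^bG_b$ with $G_b\in F_{e+b(p^2-1)}$.
Equivalently, $G\in\cA_e$ if $G$ has class $e$ and $w_{b+1}(G)\le e+b(p^2-1)$ for all
$b\ge0$. Put
\[
\varphi=(A|V)/A,\qquad X^*=X-pX|V,\qquad \xi=a^{-2}X^*.
\]
\end{definition}

The sets $\cA_e$ are $p$-adically closed, and $\cA_e\cA_{e'}\subset\cA_{e+e'}$.

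\begin{lemma}\label{lem-V}
We have $\varphi^\alpha\in\cA_0$ for all $\alpha\in\bZ_p$, and
$F_\kappa|V\subset\cA_{p\kappa}$. Moreover $\xi\in\cA_{p+1}$ and $w_2(\xi)\le2p$.
\end{lemma}

\begin{proof}
Let $W_p$ be the Fricke involution of $\Gamma_0(p)$. For a form $h$ of weight $\lambda$ on
$\Gamma_0(p)$, the trace
\[
h+p^{1-\lambda/2}(h|W_p)|U
\]
is a form of weight $\lambda$ on $\SL_2(\bZ)$ (\cite[\S3.2]{Ser}). For $g\in M_\kappa$ we
have $g|W_p=p^{\kappa/2}g|V$ and $(g|V)|W_p=p^{-\kappa/2}g$. The series $X^*$ is a form of
weight $2$ on $\Gamma_0(p)$ with $X^*|W_p=-X^*$. Put
\[
H=A-p^{p-1}A|V=A(1-p^{p-1}\varphi).
\]
Then $H|W_p=p^{(p-1)/2}(A|V-A)$ is divisible by $p^{(p+1)/2}$.

Let $b\ge0$. Take $h=(g|V)H^{\kappa+b}$, of weight $p\kappa+b(p-1)$, or $h=X^*H^{b+1}$, of
weight $p+1+b(p-1)$. In both cases $p^{1-\lambda/2}h|W_p$ is divisible by $p^{b+1}$, so $h$
is congruent to its trace modulo $p^{b+1}$. Divide by $a^\lambda$ and expand the power of
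$1-p^{p-1}\varphi$. For $(G,e)=(a^{-\kappa}(g|V),\,p\kappa)$ and for $(G,e)=(\xi,\,p+1)$ we
obtain
\begin{equation}\label{eq-boot}
G\in F_{e+b(p-1)}+p^{p-1}G\,\bZ[\varphi]+p^{b+1}\bZ_p[[q]].
\end{equation}

First take $g=A$, so that $G=\varphi$ and $e=p(p-1)$. We have $\varphi\equiv1\bmod p$, and
$e+b(p-1)\le b(p^2-1)$ for $b\ge1$. Suppose that $\varphi$ is congruent modulo $p^b$ to an
element of $\cA_0$. Then \eqref{eq-boot} shows that $\varphi$ is congruent modulo $p^{b+1}$
to an element of $F_{b(p^2-1)}$, and hence to an element of $\cA_0$. By induction
$\varphi\in\cA_0$, and the binomial series gives $\varphi^\alpha\in\cA_0$.

The same induction now gives $G\in\cA_e$ for both pairs $(G,e)$. In particular
\[
(a^{-\kappa}g)|V=\varphi^{-\kappa/(p-1)}\,a^{-\kappa}(g|V)\in\cA_{p\kappa}.
\]
Finally, \eqref{eq-boot} with $G=\xi$ and $b=1$ gives $w_2(\xi)\le2p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-E2}]
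By definition of $\xi$ and $\varphi$,
\[
x=\xi+p\,\varphi^{2/(p-1)}(x|V).
\]
Choose $x_0\in F_{p+1}$ congruent to $\xi$ modulo $p$. Let $b\ge1$, and suppose that
$x_0,\dots,x_{b-1}$ have been found with $x\equiv\sum_{j<b}p^jx_j\bmod p^b$. Since
$G|V\equiv G^p\bmod p$ for every series $G$, we get
\[
x\equiv R+p^bx_{b-1}^p\mod p^{b+1},\qquad
R=\xi+\sum_{j=1}^{b-1}p^{j}\varphi^{2/(p-1)}(x_{j-1}|V).
\]
For $b=1$ we have $w_2(R)\le2p$. For $b\ge2$, Lemma \ref{lem-V} gives
\[
w_{b+1}(R)\le\max_{0\le j<b}\big(p^j(p+1)+(b-j)(p^2-1)\big)<p^b(p+1).
\]
The same bounds hold for $R-\sum_{j<b}p^jx_j$, which is divisible by $p^b$. So this
difference is congruent to $p^bR'$ modulo $p^{b+1}$, where $R'\in F_{2p}$ if $b=1$ and
$R'\in F_{p^b(p+1)-(p-1)}$ if $b\ge2$. Put $x_b=x_{b-1}^p+R'$. Then
$x\equiv\sum_{j\le b}p^jx_j\bmod p^{b+1}$, and the assertions on $x_b-x_0^{p^b}$ follow by
induction.
\end{proof}

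\end{document}
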